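\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Can}{\mathbf K}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}

\title[Prescribed crossed products]{Non-supramenable groups acting on the non-compact Cantor set with prescribed crossed product}
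\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A07, 46L55, 46L35, 20F65}
\keywords{Supramenable groups, undistorted trees, Cantor actions, Kirchberg algebras}

\begin{document}

\begin{abstract}
Every countable non-supramenable group has free minimal amenable actions on the locally compact non-compact Cantor set whose crossed products exhaust the stable UCT Kirchberg algebras with $K_1=0$ or $K_1=\Z^{(\N)}$. If the group is non-amenable or contains a free subsemigroup, every stable UCT Kirchberg algebra with free $K_1$ occurs, and this is optimal for the free group. We also show that a finitely generated group is non-supramenable exactly when it contains a bi-Lipschitz copy of the free group of rank two.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{supramenable}, in the terminology of Rosenblatt~\cite{Ro}, if none of its non-empty subsets is paradoxical. Kellerhals, Monod and R\o rdam~\cite[Theorems~1.1 and~1.2]{KMR} described the failure of this property in a geometric and in a dynamical way. A group $\Gamma$ is non-supramenable if and only if it receives an injective Lipschitz map from the free group $\F_2$. For countable $\Gamma$, this happens if and only if $\Gamma$ has a free minimal purely infinite action on the locally compact non-compact Cantor set $\Can^*$. Here \emph{purely infinite} means that every compact-open set can be moved onto two disjoint subsets of itself by translating the pieces of finite compact-open partitions.

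They could make the action amenable when $\Gamma$ has an exact non-supramenable subgroup, and Elek~\cite{El} later removed this restriction. The crossed product is then a stable Kirchberg algebra in the UCT class. By the Kirchberg--Phillips theorem~\cite{Ph}, such an algebra is determined by its two $K$-groups, but the existence theorems do not say what these groups are. Our aim is to prescribe them.

Say that $\Gamma$ \emph{realises} a $C^*$-algebra $\cA$ if there is a free, minimal, amenable, purely infinite action of $\Gamma$ on $\Can^*$ with $C_0(\Can^*)\rtimes_\red\Gamma\cong\cA$.

\begin{theorem}\label{thm:equiv}
For a countable group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is not supramenable.
\item $\F_2$ has a bi-Lipschitz embedding into a finitely generated subgroup of $\Gamma$.
\item $\Gamma$ realises the stabilised Cuntz algebra $\cO_2\otimes\mathcal K$.
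\item $\Gamma$ realises every stable UCT Kirchberg algebra with $K_1=0$.
\end{enumerate}
If $\Gamma$ is finitely generated, the subgroup in \textup{(ii)} can be taken to be $\Gamma$.
\end{theorem}

Condition (ii) was known for non-amenable groups, by Benjamini and Schramm~\cite{BS}, and for solvable groups of exponential growth, by de Cornulier and Tessera~\cite{CT}. Its equivalence with (i) shows that two classes compared in~\cite[Section~3]{KMR} coincide: the groups receiving no injective Lipschitz map from $\F_2$, and those receiving no quasi-isometric embedding of $\F_2$.

Some restriction on $K_1$ is unavoidable, since every crossed product of $\Can^*$ by $\F_2$ has free abelian $K_1$. Our main result is a converse.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable non-supramenable group, and let $\cA$ be a stable UCT Kirchberg algebra such that $K_1(\cA)$ is free abelian. Then $\Gamma$ realises $\cA$ in each of the following cases.
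\begin{enumerate}
\item $K_1(\cA)$ is zero or has infinite rank.
\item $\Gamma$ is non-amenable, or contains a free subsemigroup on two generators.
\end{enumerate}
\end{theorem}

The group $K_0(\cA)$ is arbitrary, and $\Gamma$ need not be exact. Case (ii) includes all elementary amenable non-supramenable groups, by Chou's theorem~\cite{Ch}.

\begin{corollary}\label{cor:sharp}
A stable UCT Kirchberg algebra is realised by every countable non-amenable group if and only if its $K_1$-group is free abelian.
\end{corollary}

One case remains open: $K_1(\cA)$ has finite non-zero rank, and $\Gamma$ is amenable without free subsemigroups. See Question~\ref{q}.

For the compact Cantor set, R\o rdam and Sierakowski~\cite{RS} obtained Kirchberg algebras from all exact non-amenable groups, and suggested that one might arrange for the algebra to be $\cO_2$. Theorem~\ref{thm:equiv}(iii) is the non-compact counterpart of that suggestion. The question of which Kirchberg algebras come from a given group is discussed by Elliott and Sierakowski~\cite{ES}, and Suzuki~\cite{Su} computed many examples for virtually free groups. Wu~\cite{Wu} obtained every stable UCT Kirchberg algebra from an action on a totally disconnected space, with a group built from the algebra; Buss and Kranz~\cite{BK} deduced a unital version for partial actions.

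Our actions come from Katsura's topological graphs~\cite{Ka}. Two devices are borrowed from the graph models of Evington and Sibbel~\cite{EvS} and the earlier work they describe. One is to use infinitely many incoming edges to obtain minimality without imposing relations in $K$-theory. The other is to remove isotropy with an aperiodic system. The additional difficulty here is that the graph must fit inside a given group. This forces it to lie over a Cantor system about which little is known, and whose contribution to $K$-theory has to be cancelled.

Sections~\ref{sec:trees} and~\ref{sec:systems} construct these Cantor systems. Section~\ref{sec:matrices} performs the cancellation algebraically, and Section~\ref{sec:actions} turns the outcome into an action.

\section{Undistorted trees}\label{sec:trees}

For an alphabet $\Sigma$, we regard the set $\Sigma^*$ of finite words as a tree rooted at the empty word $\emptyset$. The children of $u$ are the words $ua$ with $a\in\Sigma$, and $\dist$ denotes the path metric. A pair of distinct words is \emph{reduced} if they do not begin with the same letter. Word metrics on groups are left-invariant; inversion converts this to the convention of~\cite{KMR}.

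\begin{proposition}\label{prop:tree}
Let $(Z,\rho)$ be a metric space in which every ball of integer radius $n\ge1$ has at most $b^n$ points. If there is an injective Lipschitz map $\{0,1\}^*\to Z$, then there is a Lipschitz map $f\colon\{0,1\}^*\to Z$ with $\rho(f(u),f(v))\ge\dist(u,v)$ for all $u,v$.
\end{proposition}

\begin{proof}
Choose a power of two $q\ge24b^2$ and an alphabet $\Sigma$ with $q$ letters. Coding letters by binary blocks gives an injective Lipschitz map $h\colon\Sigma^*\to Z$. For $t\in\Sigma^*$, a \emph{$(t,n)$-copy} is a map $\iota$ from the binary words of length at most $n$ to $\Sigma^*$ that sends $\emptyset$ to $t$, sends children to children, and satisfies
\begin{equation}\label{eq:copy}
\rho(h\iota(u),h\iota(v))\ge\dist(u,v)\quad\text{for all }u,v.
\end{equation}
We prove by induction on $n$ that, for every $t$, there is a random $(t,n)$-copy with
\begin{equation}\label{eq:atoms}
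\mathbb P(\iota(u)=s)\le(2/q)^{|u|}\quad\text{for all }u\text{ and all }s\in\Sigma^*.
\end{equation}
The case $n=0$ is trivial.

For the inductive step, do the following independently for $a=0,1$. Choose a uniform child $t_a$ of $t$, and then a random $(t_a,n)$-copy $\iota_a$. Put $\iota(\emptyset)=t$ and $\iota(au)=\iota_a(u)$. The value $\iota(au)$ determines $t_a$, so for $u\ne\emptyset$ the bound~\eqref{eq:atoms} holds with an extra factor $1/2$.

Only reduced pairs can violate~\eqref{eq:copy}. There are at most $4^m$ reduced pairs with $|u|=m\ge|v|$. For each of them, $\iota(u)$ and $\iota(v)$ are independent. Since $h$ is injective, a given value of $\iota(v)$ excludes at most $b^{2m}$ values of $\iota(u)$. Thus~\eqref{eq:copy} fails with probability at most
\[
\sum_{m\ge1}(8b^2/q)^m\le\tfrac12 .
\]
Conditioning on~\eqref{eq:copy} at most doubles probabilities, which completes the induction.

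By K\"onig's lemma there is a map $\iota$ on all of $\{0,1\}^*$ whose truncations are $(\emptyset,n)$-copies. Take $f=h\circ\iota$.
\end{proof}

\begin{corollary}\label{cor:tree}
If $\Gamma$ is not supramenable, there are a finitely generated subgroup $\Lambda$ and a Lipschitz map $f\colon\{0,1\}^*\to\Lambda$ with $|f(u)^{-1}f(v)|\ge\dist(u,v)$. If $\Gamma$ is finitely generated, one can take $\Lambda=\Gamma$.
\end{corollary}

\begin{proof}
By~\cite[Theorem~1.1]{KMR}, there is an injective map $h\colon\{0,1\}^*\to\Gamma$ whose increments $h(u)^{-1}h(ua)$ lie in a finite set. Translate it so that $h(\emptyset)=e$. Now apply Proposition~\ref{prop:tree} to any finitely generated subgroup containing the increments.
\end{proof}

\section{Tree systems}\label{sec:systems}

We need a recurrent family of embedded trees.

\begin{definition}
A \emph{tree system} for $\Gamma$ consists of a countable alphabet $\Sigma\supseteq\{0,1\}$, a non-empty compact metrizable totally disconnected space $\Omega$ with a continuous right action of the monoid $\Sigma^*$, and locally constant maps $c(\cdot,u)\colon\Omega\to\Gamma$ satisfying $c(\omega,uv)=c(\omega,u)c(\omega u,v)$. We require the following.
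\begin{itemize}
\item[(T1)] Every orbit $\omega\Sigma^*$ is dense.
\item[(T2)] $\omega u\ne\omega$ whenever $u\ne\emptyset$.
\item[(T3)] There are integers $N(g)$ for $g\in\Gamma$, with $N(e)=0$, such that the equality $c(\omega,u)^{-1}c(\omega,v)=g$ implies $\dist(u,v)\le N(g)$.
\end{itemize}
The system is \emph{binary} if $\Sigma=\{0,1\}$. It has \emph{finite diameter} if the undirected graph on $\Omega$ joining each $\omega$ to $\omega0$ and to $\omega1$ is connected and has finite diameter.
\end{definition}

By (T1) and compactness, for every non-empty clopen $U\subseteq\Omega$ there is a locally constant $w\colon\Omega\to\Sigma^*$ with $\omega w(\omega)\in U$ for all $\omega$. We say that $w$ \emph{steers} into $U$.

\begin{lemma}\label{lm:binary}
Every non-supramenable group has a binary tree system.
\end{lemma}

\begin{proof}
Take $f$ from Corollary~\ref{cor:tree}, and let $S$ be its finite set of increments. Consider the labellings $\omega$ of the edges of $\{0,1\}^*$ by $S$. Let $\omega u$ be the labelling seen below $u$, and let $c(\omega,u)$ be the product of the labels from the root to $u$. The labellings with $|c(\omega,u)^{-1}c(\omega,v)|\ge\dist(u,v)$ for all $u,v$ form a non-empty compact invariant set. Take its product with the $2$-adic integers, on which both letters act by adding $1$. Any minimal non-empty closed invariant subset of the product satisfies (T1)--(T3).
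\end{proof}

The next result is used only for Theorem~\ref{thm:main}(ii).

\begin{proposition}\label{prop:diameter}
If $\Gamma$ is non-amenable or contains a free subsemigroup on two generators, then $\Gamma$ has a tree system of finite diameter.
\end{proposition}

\begin{proof}
There are a probability measure $\mu$ on $\Gamma$ with finite support $S$ and a number $\theta<1$ such that $\mu^{*n}(g)\le\theta^n$ for all $n$ and $g$. In the non-amenable case this follows from Kesten's theorem~\cite{Ke}. In the other case, take the uniform measure on the two free generators. Give $\langle S\rangle$ its word length, and choose $b\ge2$ so that balls of radius $n\ge1$ have at most $b^n$ elements. Choose a positive integer $k$ with $2^{3/k}\theta<1$, and then an integer $\ell$ so large that
\begin{equation}\label{eq:series}
\sum_{n\ge1}(16b^{2k}\theta^\ell)^n\le\tfrac18,
\qquad
\sum_{n\ge1}(8b\,2^{3\ell/k}\theta^\ell)^n\le\tfrac18 .
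\end{equation}

Let $\Sigma=\{0,1,2,\dots\}$, and give a word the weight $\|i_1\cdots i_m\|=\sum_j(i_j+1)$. There are $2^n$ words of weight at most $n$. Let $\cT$ be the compact space of labellings that assign to each edge $(u,ui)$ an element of $S^{\ell(i+1)}$. As before, $\omega u$ is the labelling below $u$. Write $\lambda(\omega,u)\in S^{\ell\|u\|}$ for the concatenation of the labels from the root to $u$, and $c(\omega,u)\in\Gamma$ for its product. Call $\omega$ \emph{good} if
\begin{align}
|c(\omega,u)^{-1}c(\omega,v)|&\ge k(\|u\|+\|v\|)&&\text{for all reduced }(u,v),\label{eq:G1}\\
\lambda(\omega,u)&\ne\lambda(\omega u,u)&&\text{for all }u\ne\emptyset.\label{eq:G2}
\end{align}
These conditions are closed, and they are imposed only at the root.

A probability measure $\nu$ on $\cT$ is \emph{$C$-spread} if, for every $u$, the law of $\lambda(\cdot,u)$ is at most $C\,4^{\|u\|}\mu^{\otimes\ell\|u\|}$. In that case
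\[
\nu\{\omega: c(\omega,u)=g\}\le C(4\theta^\ell)^{\|u\|}\quad\text{for all }g.
\]
Let $\cP$ be the set of $1$-spread probability measures on the good labellings. It is convex and weak$^*$ compact. We shall obtain $\Omega$ from a fixed point of a self-map of $\cP$.

\smallskip\noindent\emph{Step 1: grafting.}
For $s\in S^\ell$ and good $\omega,\zeta$, let $J(s,\omega,\zeta)$ be obtained from $\zeta$ by putting the label $s$ on the edge $(\emptyset,0)$ and the labelling $\omega$ below $0$. Write $\bar s$ for the product of $s$. Call the triple \emph{compatible} if
\begin{equation}\label{eq:compat}
|(\bar s\,c(\omega,u))^{-1}c(\zeta,v)|>\|v\|
\end{equation}
for all $u$ and all $v$ not beginning with $0$. We claim that for $\nu\in\cP$ and any fixed good $\omega$, the triple is compatible with probability at least $3/4$ when $(s,\zeta)$ has law $\mu^{\otimes\ell}\times\nu$.

Fix $v$ and put $n=\max(\|v\|,1)$. If~\eqref{eq:compat} fails, then
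\[
k\|u\|\le|c(\omega,u)|\le\ell+\ell\|v\|+\|v\|\le3\ell n,
\]
so at most $2^{3\ell n/k}$ words $u$ are relevant. For $v=\emptyset$, the randomness of $s$ bounds the probability of failure by $2^{3\ell/k}\theta^\ell\le1/8$. For $v\ne\emptyset$, the randomness of $\zeta$ bounds it by $2^{3\ell n/k}b^n(4\theta^\ell)^n$. Summing over $v$ and using~\eqref{eq:series} proves the claim.

Let $\nu'$ be the law of $J(s,\omega,\zeta)$ under $\mu^{\otimes\ell}\times\nu\times\nu$ conditioned on compatibility. It is $\frac43$-spread, so $\bar\nu=(\nu+\nu')/2$ is $2$-spread.

\smallskip\noindent\emph{Step 2: assembling a good labelling.}
Suppose that $\nu_i$ is a $2(i+1)$-spread probability measure on $\cT$ for each $i\in\Sigma$. Independently for each $i$, label the edge $(\emptyset,i)$ according to $\mu^{\otimes\ell(i+1)}$ and choose the labelling below $i$ according to $\nu_i$. Since $2(i+1)\le\frac12 4^{i+1}$, the resulting law satisfies the spread inequality with $C=1/2$ for all $u\ne\emptyset$.

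There are at most $4^n$ reduced pairs with $\|u\|=n\ge\|v\|$. For each of them $c(\cdot,u)$ and $c(\cdot,v)$ are independent, so~\eqref{eq:G1} fails with probability at most $b^{2kn}(4\theta^\ell)^n$. For $\|u\|=n$, the spread inequality for the word $uu$ shows that~\eqref{eq:G2} fails with probability at most
\[
4^{2n}\sum_{\sigma\in S^{\ell n}}\mu^{\otimes\ell n}(\sigma)^2\le(16\theta^\ell)^n .
\]
By~\eqref{eq:series}, the labelling is good with probability at least $3/4$. Its law conditioned on goodness therefore belongs to $\cP$. Taking for each $\nu_i$ the product measure on $\cT$ shows that $\cP$ is non-empty.

\smallskip\noindent\emph{Step 3: the fixed point.}
Let $(C_i)_{i\ge2}$ list each clopen subset of $\cT$ infinitely often. For $\nu\in\cP$, put $\nu_0=\nu_1=\nu$ and
\[
\nu_i=\frac{\bar\nu|_{C_i}+\big(1/i-\bar\nu(C_i)\big)_+\,\bar\nu}{\max\big(\bar\nu(C_i),1/i\big)}\qquad(i\ge2).
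\]
This is a probability measure bounded by $(i+1)\bar\nu$, and it is carried by $C_i$ if $\bar\nu(C_i)\ge1/i$. Step~2 turns the family $(\nu_i)$ into an element $\Phi(\nu)\in\cP$.

The map $\Phi$ is weak$^*$ continuous. Indeed, in both conditionings the requirements of weight at most $n$ define a relatively clopen event; in Step~1 this uses that only finitely many $u$ are relevant to each $v$. The probability of violating a requirement of larger weight tends to $0$ uniformly in $\nu$, by~\eqref{eq:series}. The Schauder--Tychonoff theorem now gives $\nu\in\cP$ with $\Phi(\nu)=\nu$.

\smallskip\noindent\emph{Step 4: the tree system.}
Put $\Omega_0=\supp\nu$ and $\Omega=\supp\bar\nu$. Elements of $\Omega_0$ are good. By compactness, every element of $\supp\nu'$ has the form $J=J(s,\omega,\zeta)$ for a compatible triple with $\omega,\zeta\in\Omega_0$. The fixed point equation gives $\Omega_0i\subseteq\supp\nu_i$. Since $J0=\omega$ and $Ji=\zeta i$ for $i\ge1$, we get
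\[
\Omega i\subseteq\supp\nu_i\subseteq\Omega\quad\text{for all }i.
\]
If a clopen set $C$ meets $\Omega$, choose $i$ with $C_i=C$ and $1/i\le\bar\nu(C)$. Then $\Omega i\subseteq C$, which proves (T1).

By~\eqref{eq:G2}, no non-empty word fixes a good labelling. Suppose $Ju=J$ with $u\ne\emptyset$. If $u=0u'$, then $u'0$ fixes $\omega$. Otherwise $\lambda(J,uu)=\lambda(\zeta,uu)$, and $\zeta$ violates~\eqref{eq:G2}. This proves (T2).

By invariance, it suffices to check (T3) for reduced pairs. Inequality~\eqref{eq:G1} covers all cases except pairs $(0u,v)$ in a labelling $J$. For those, the element $g=c(J,0u)^{-1}c(J,v)$ satisfies $|g|>\|v\|$ and $k\|u\|\le\ell+\ell\|v\|+|g|$. So $g\ne e$, and $g$ bounds both words.

Finally, let $\omega_1,\omega_2\in\Omega_0$ have clopen neighbourhoods $U_1,U_2$. Choose $\omega_j'$ with law $\nu(\cdot\mid U_j)$, and independently choose $(s,\zeta)$ as in Step~1. With probability at least $1/2$, both triples $(s,\omega'_j,\zeta)$ are compatible. Almost surely on this event, the labellings $z_j=J(s,\omega_j',\zeta)$ lie in $\supp\nu'$. They satisfy $z_j0\in U_j$ and $z_11=z_21$. Shrinking the $U_j$ and using compactness, we find $z_1,z_2\in\Omega$ with $z_j0=\omega_j$ and $z_11=z_21$. Thus $\omega_1$ and $\omega_2$ are at distance at most $4$. Since $\Omega1\subseteq\Omega_0$, the diameter is at most $6$.
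\end{proof}

\section{Matrices with prescribed kernel and cokernel}\label{sec:matrices}

In this section we fix a tree system that is binary or of finite diameter, and put $M=C(\Omega,\Z)$. We use repeatedly that $C(W,\Z)$ is a countable free abelian group for every compact metrizable totally disconnected $W$, and that subgroups of free abelian groups are free.

For clopen $U\subseteq\Omega$, let $m_U$ be multiplication by $1_U$ on $M$. For a word $u$, put $(s_u\varphi)(\omega)=\varphi(\omega u)$, so that $s_us_v=s_{uv}$. A \emph{matrix} will have countably many rows and columns, finitely many non-zero entries in each column, and entries that are integer combinations of $s_0$, $s_1$ and the $m_U$. We regard it as a homomorphism between direct sums of copies of $M$. The basic example is
\[
D\colon M\to M^2,\qquad D\varphi=(s_0\varphi-\varphi,\ s_1\varphi-\varphi).
\]

\begin{lemma}\label{lm:D}
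We have $\ker D=\Z1$, and $\coker D$ is torsion-free. If the system has finite diameter, then $\coker D$ is free.
\end{lemma}

\begin{proof}
Under either hypothesis, a locally constant function on $\Omega$ that is invariant under the letters $0$ and $1$ is constant. This identifies $\ker D$. If $D\varphi=nz$ with $n\ge1$, it shows that $\varphi$ is constant modulo $n$, so $z$ lies in the image of $D$.

Suppose that the diameter is $\delta<\infty$. View $z=(z_0,z_1)\in M^2$ as the function that takes the value $z_a(\omega)$ on the oriented edge from $\omega$ to $\omega a$. Let $W$ be the compact totally disconnected space of closed walks of length at most $2\delta+1$, in which edges may be crossed in either direction. Signed summation along walks defines a homomorphism $M^2\to C(W,\Z)$ that vanishes on the image of $D$.

Suppose it vanishes on $z$. Fix $\omega_0$, and let $\varphi(\omega)$ be the sum of $z$ along any walk of length at most $\delta$ from $\omega_0$ to $\omega$. Then $\varphi$ is well defined and $D\varphi=z$. It takes finitely many values, and each level set is a continuous image of a compact set of walks. So $\varphi\in M$. Hence $\coker D$ embeds in $C(W,\Z)$.
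\end{proof}

Let $A\colon M^a\to M^b$ be a finite matrix with cokernel $Q$, and let $x\in M^b$. We \emph{attach a cell along $x$} by forming
\[
A_x\colon M^a\oplus M\to M^b\oplus M^2,\qquad A_x(\varphi,\chi)=(A\varphi+\chi x,\ D\chi).
\]
With $Q_x=\coker A_x$, the snake lemma gives an exact sequence
\begin{equation}\label{eq:snake}
0\to\ker A\to\ker A_x\to\Z\xrightarrow{1\mapsto[x]}Q\to Q_x\to\coker D\to0 .
\end{equation}
We also speak of attaching along the class $[x]$. A second operation, adding a zero row, replaces $Q$ by $Q\oplus M$.

Each cell kills one class but introduces a copy of $\coker D$, which in the binary case need not be free. The next lemma shows that the total cokernel nevertheless stays under control.

\begin{lemma}\label{lm:free}
Let $A$ be obtained from the $1\times1$ identity matrix by finitely many steps, each of which adds a zero row or attaches a cell along a class of infinite order. Then $A$ is injective, and $\coker A$ is the direct sum of a finite group and a free abelian group.
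\end{lemma}

\begin{proof}
We use induction, and only the passage from $A$ to $A_x$ needs attention. Injectivity follows from~\eqref{eq:snake}. The group $Q/\Z[x]$ is again the sum of a finite group and a free one. It is a subgroup of $Q_x$, with quotient $\coker D$. This settles the case of finite diameter. In the binary case it shows that $Q_x$ has finite torsion subgroup, and it remains to prove that $Q_x$ is free modulo torsion.

Let $R$ be the ring of operators generated by $s_0$, $s_1$ and the $m_U$. Its elements are finite sums $\sum_uf_us_u$ with $f_u\in M$. We carry along the induction the following statement:
\begin{equation}\label{eq:left}
BA=k\cdot\mathrm{id}\quad\text{for some array $B$ over $R$ and some integer }k\ge1.
\end{equation}
Given~\eqref{eq:left}, put $P=k\cdot\mathrm{id}-AB$. Then $PA=0$, and $Py=0$ if and only if $[y]$ is a torsion element of $Q$. So $Q$ modulo torsion embeds in $M^b$ and is free. It therefore suffices to establish~\eqref{eq:left} for $A_x$.

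Since $[x]$ has infinite order, some coordinate of $Px$ takes a constant non-zero value on a non-empty clopen set. Steering into that set gives a row $L$ over $R$ with $LPx=l1$ for an integer $l\ge1$. The operator
\[
T\chi=LP(\chi x)-l\chi
\]
lies in $R$ and annihilates $1$. Writing $T=\sum_uf_us_u$, we get $\sum_uf_u=0$ and thus $T=\sum_uf_u(s_u-1)$. The identity $s_{ua}-1=s_u(s_a-1)+(s_u-1)$ now shows that $T=T'D$ for a row $T'$ over $R$. Consequently
\begin{align*}
l\chi&=LP(A\varphi+\chi x)-T'D\chi,\\
kl\varphi&=lB(A\varphi+\chi x)-B\big((l\chi)x\big).
\end{align*}
These formulas recover $kl(\varphi,\chi)$ from $A_x(\varphi,\chi)$ by an array over $R$.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $G_0$ be a countable abelian group and $G_1$ a countable free abelian group. Suppose that $G_1$ is zero or of infinite rank, or that the tree system has finite diameter. Then some matrix has cokernel isomorphic to $G_0$ and kernel isomorphic to $G_1$.
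\end{proposition}

\begin{proof}
By taking direct sums, we reduce to the three cases below. In each we enlarge finite matrices $A_n$ by the two operations above, and take their union. Its kernel is $\bigcup_n\ker A_n$, and its cokernel is the direct limit of the countable groups $Q_n=\coker A_n$.

\smallskip\noindent\emph{Cokernel $G_0$ and kernel $0$.}
We construct $A_n$ as in Lemma~\ref{lm:free}, starting with the identity. We also construct finitely generated subgroups $V_n\subseteq Q_n$ with $Q_n/V_n$ torsion-free, and injections $\pi_n\colon V_n\to G_0$, all compatible with the connecting maps. By Lemma~\ref{lm:free}, $Q_n/V_n$ is then free, so $Q_n=V_n\oplus F_n$ with $F_n$ free. There are two kinds of step.

(a) Let $y\in Q_n\setminus V_n$. Its $F_n$-component is a multiple of an element $x$ of some basis of $F_n$. Attach a cell along $x$. Then $V_n$ injects into $Q_{n+1}$, and its image $V_{n+1}$ contains the image of $y$. The quotient $Q_{n+1}/V_{n+1}$ is an extension of $\coker D$ by $F_n/\Z x$, so it is torsion-free.

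(b) Let $g\in G_0$. Add a zero row, and put $V'=V_n\oplus\Z1\subseteq Q_n\oplus M$. Extend $\pi_n$ to $\pi'\colon V'\to G_0$ by sending $1$ to $g$. The kernel of $\pi'$ meets $V_n$ trivially, so it is zero or infinite cyclic. In the second case, attach a cell along a generator. Let $V_{n+1}$ be the image of $V'$. By~\eqref{eq:snake}, $\pi'$ induces an injection $\pi_{n+1}$ on $V_{n+1}$, and $Q_{n+1}/V_{n+1}$ is torsion-free.

Schedule the steps so that every element of every $Q_n$ eventually maps into some $V_m$, and every $g\in G_0$ is treated by (b). Then $\varinjlim Q_n=\varinjlim V_n\cong G_0$.

\smallskip\noindent\emph{Cokernel $0$ and kernel $\Z^{(\N)}$.}
Start with the identity. Attach cells along the images of all elements of all the $Q_n$, and also attach along $0$ infinitely often. The limit cokernel vanishes. The kernel is a subgroup of a countable free abelian group, and it has infinite rank by~\eqref{eq:snake}.

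\smallskip\noindent\emph{Cokernel $0$ and kernel $\Z$, for finite diameter.}
Start with $A_0=D$, and use only steps (a), with $V_n=0$. By Lemma~\ref{lm:D} and~\eqref{eq:snake}, each $Q_n$ is free and each kernel is $\Z$. With the same scheduling, the limit cokernel vanishes.
\end{proof}

Call a matrix \emph{elementary} if each non-zero entry is $s_0$, $s_1$ or some $m_U$, and every column contains the entry $1=m_\Omega$. The following is a form of Higman's linearisation trick.

\begin{lemma}\label{lm:elementary}
Every matrix has the same kernel and cokernel, up to isomorphism, as an elementary one.
\end{lemma}

\begin{proof}
Treat each column separately, and call its variable $\chi$. Write its entries as sums of terms $\pm T_1,\dots,\pm T_m$, where each $T_l$ is $s_0$, $s_1$ or some $m_U$, and delete these entries. Introduce new variables $\chi',\chi_1,\dots,\chi_m$ and a new row $\chi+\chi'$. For each $l$, add the row $\chi+\chi_l$ if the $l$-th sign is negative, and the row $\chi'+\chi_l$ if it is positive. Put $T_l\chi_l$ into the row where the $l$-th term stood.

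The resulting matrix is elementary. The new rows can be solved uniquely for the new variables, and when they vanish $\chi_l=\pm\chi$ with the $l$-th sign. Elimination therefore turns the new matrix into the direct sum of the old one and an identity.
\end{proof}

\section{Actions on the non-compact Cantor set}\label{sec:actions}

This section is devoted to the following statement.

\begin{proposition}\label{prop:action}
Let $\Gamma$ be a countable group with a tree system, and let $A$ be a matrix over that system. Then $\Gamma$ realises a stable UCT Kirchberg algebra with $K_0\cong\coker A$ and $K_1\cong\ker A$.
\end{proposition}

We first recall what we need about topological graphs; see~\cite[Section~1]{EvS} for a summary. A topological graph $E$ consists of locally compact spaces $E^0,E^1$, a local homeomorphism $d\colon E^1\to E^0$ and a continuous map $r\colon E^1\to E^0$. A vertex is \emph{regular} if it has a neighbourhood $O$ with $r^{-1}(O)$ compact and $r(r^{-1}(O))=O$. Otherwise it is \emph{singular}.

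Assume that $E^0$ and $E^1$ are second countable and totally disconnected. The algebra $\cO(E)$ is nuclear and satisfies the UCT~\cite[Section~6]{Ka}. By~\cite[Corollary~6.10]{Ka}, its groups $K_0$ and $K_1$ are the cokernel and kernel of
\begin{equation}\label{eq:delta}
\Delta\colon C_c(E^0_{\mathrm{reg}},\Z)\to C_c(E^0,\Z),\qquad
(\Delta\varphi)(x)=\varphi(x)-\sum_{y\in d^{-1}(x)}\varphi(r(y)).
\end{equation}

The boundary path space $Y$ consists of the paths $y_1y_2\cdots$ with $d(y_m)=r(y_{m+1})$ that are infinite or terminate at a singular vertex. Singular vertices count as paths of length zero. The map $r$ extends to $Y$ by $r(y_1y_2\cdots)=r(y_1)$. For $F$ a set of finite paths, let $Z(F)$ be the set of boundary paths with an initial segment in $F$. The sets $Z(F)\setminus Z(F')$, with $F,F'$ compact-open, are compact-open and form a basis of $Y$. Finally, $\cO(E)\cong C^*_\red(\cG)$, where $\cG$ is the Deaconu--Renault groupoid of the shift on $Y$; see~\cite{Ye,KL}.

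By Lemma~\ref{lm:elementary}, we may assume that $A$ is elementary and has at least one column. Let $I$ index its rows and $J$ its columns. The set of \emph{types} is
\[
V=I\sqcup(J\times\{0,1,2,\dots\}),
\]
and we put $E^0=\Omega\times V$.

Edges come in families, which we call \emph{arrows}. An arrow $\ep\colon\tau\to\tau'$ between two types has a clopen domain $\Omega_\ep\subseteq\Omega$ and a locally constant word $w_\ep\colon\Omega_\ep\to\Sigma^*$. It contributes a copy of $\Omega_\ep$ to the disjoint union $E^1$, with
\[
d(\ep,\omega)=(\omega,\tau),\qquad r(\ep,\omega)=(\omega w_\ep(\omega),\tau').
\]
There are four kinds of arrow.
\begin{itemize}
\item[(A1)] One arrow $i\to(j,0)$ for each non-zero entry $A_{ij}$. It has domain $U$ and empty word if $A_{ij}=m_U$. It has domain $\Omega$ and word $a$ if $A_{ij}=s_a$.
\item[(A2)] One arrow $(j,k-1)\to(j,k)$ for each $j$ and $k\ge1$, with domain $\Omega$ and empty word.
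\item[(A3)] One loop at each $(j,k)$ with $k\ge1$, with domain $\Omega$.
\item[(A4)] For each $\tau\in V$, each $i\in I$ and each non-empty clopen $U\subseteq\Omega$, infinitely many arrows $\tau\to i$ with domain $\Omega$ and with $\omega w_\ep(\omega)\in U$ for all $\omega$.
\end{itemize}
Arrows of the first two kinds are \emph{plain}, and the others are \emph{coded}. Assign distinct positive integers $n(\cdot)$ to all types and all coded arrows, and put
\[
p_n=01^n0^n.
\]
We require the word of a coded arrow $\ep$ to begin with $p_{n(\ep)}$. Steering after this prefix provides the arrows in (A4).

It remains to choose the words of the loops. For the loop $\ep$ at $(j,k)$, put $(t_{j,k}\varphi)(\omega)=\varphi(\omega w_\ep(\omega))$. We can make $t_{j,k}$ fix any given finite subset of $M$, by steering each $\omega$ back into its own atom of the partition generated by that subset. Enumerate $M$ as $\varphi_1,\varphi_2,\dots$. Inductively, choose $t_{j,m}$ to fix
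\[
(1-t_{j,m-1})\cdots(1-t_{j,k})\varphi_l\quad\text{for all }1\le k,l\le m,
\]
where the product is empty for $k=m$. Then, for every $\varphi\in M$ and $k\ge1$,
\begin{equation}\label{eq:kill}
(1-t_{j,m})\cdots(1-t_{j,k})\varphi=0\quad\text{for all large }m.
\end{equation}

\begin{lemma}\label{lm:K}
We have $K_0(\cO(E))\cong\coker A$ and $K_1(\cO(E))\cong\ker A$.
\end{lemma}

\begin{proof}
Only finitely many arrows end at a type $(j,k)$, and one of them has full domain and empty word. So vertices of these types are regular. Vertices with type in $I$ are singular, by (A4).

For $k\ge1$, the map~\eqref{eq:delta} sends $\varphi$ in the summand $(j,k)$ to $(1-t_{j,k})\varphi$ in the summand $(j,k)$ plus $-\varphi$ in the summand $(j,k-1)$. It thus restricts to a map
\[
\bigoplus_{j\in J,\ k\ge1}M\longrightarrow\bigoplus_{j\in J,\ k\ge0}M .
\]
This restriction is injective, as one sees from the smallest $k$ in the support of an element. Modulo its image, $\varphi$ in position $(j,k-1)$ equals $(1-t_{j,k})\varphi$ in position $(j,k)$. So it is surjective by~\eqref{eq:kill}. The map that $\Delta$ induces on the quotients by these two subgroups is $-A$, and the lemma follows.
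\end{proof}

Let $Y_\tau$ be the compact-open set of $\xi\in Y$ for which $r(\xi)$ has type $\tau$. Placing an edge of an arrow $\ep$ in front of a path defines a homeomorphism $h_\ep$ between compact-open subsets of $Y$. A \emph{string} is a possibly empty sequence $\alpha=(\ep_1,\dots,\ep_m)$ of consecutive arrows. Put $h_\alpha=h_{\ep_m}\circ\dots\circ h_{\ep_1}$, and let $w_\alpha(\omega)$ be the concatenation of the words read along $\alpha$ from $\omega$.

The plain arrows form no cycle, and coded arrows have non-empty words. By (T2), the graph $E$ has no cycles. Hence $\cG$ is principal. It is the equivalence relation consisting of the pairs $(h_\alpha\zeta,h_\beta\zeta)$, and each pair of strings with the same initial type defines a compact-open bisection.

\begin{lemma}\label{lm:move}
For every non-empty open $O\subseteq Y$ and every type $\tau$, there are strings $\alpha,\beta$ such that $h_\alpha$ and $h_\beta$ are defined on all of $Y_\tau$ and have disjoint images in $O$.
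\end{lemma}

\begin{proof}
Finite boundary paths are dense. Indeed, any finite path can be prolonged along plain arrows with full domain and empty word until it reaches a type in $I$. So $O$ contains $h_\gamma(O')$ for some string $\gamma$ and some basic neighbourhood $O'$ of a singular vertex. We may take $O'$ to consist of the $\xi$ with $r(\xi)\in U\times\{i\}$ whose first edge, if there is one, avoids finitely many given arrows. By (A4), $O'$ contains $h_\ep(Y_\tau)$ for infinitely many arrows $\ep$, and these images are disjoint.
\end{proof}

We now map $\cG$ to $\Gamma$. If a string $\alpha$ ends at the type $\tau'$, define its \emph{address} to be $a_\alpha(\omega)=w_\alpha(\omega)p_{n(\tau')}$. For $r(\zeta)=(\omega,\tau)$, put
\[
\kappa(h_\alpha\zeta,h_\beta\zeta)=c(\omega,a_\alpha(\omega))^{-1}\,c(\omega,a_\beta(\omega)).
\]
Putting the same string before $\alpha$ and $\beta$ multiplies both values of $c$ on the left by the same element. It follows that $\kappa\colon\cG\to\Gamma$ is a well-defined locally constant cocycle.

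\begin{lemma}\label{lm:proper}
The set $\kappa^{-1}(e)$ is the unit space, and $\kappa^{-1}(g)$ is compact for $g\ne e$.
\end{lemma}

\begin{proof}
A non-unit of $\cG$ can be written as $(h_\alpha\zeta,h_\beta\zeta)$ with $\alpha\ne\beta$ not beginning with the same arrow. Cut each string into blocks after every coded arrow. The last block is plain and possibly empty. Give it the number $n(\tau')$ of its terminal type, and give each other block the number of its coded arrow. A plain string has word $\emptyset$, $0$ or $1$. So a block with number $n$ contributes to the address a word beginning with $ap_n$, where $a\in\{\emptyset,0,1\}$.

There is at most one plain string between two given types. Hence the first blocks of $\alpha$ and $\beta$ have different numbers $n\ne n'$; otherwise the two strings would be equal or begin with the same arrow. Compare the initial words $ap_n$ and $a'p_{n'}$. If $a\ne a'$, they differ within their first two letters. If $a=a'$, their longest common prefix is $a01^{\min(n,n')}$. In either case, at least $n$, respectively $n'$, of their letters lie beyond the common prefix. Therefore
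\[
\dist(a_\alpha(\omega),a_\beta(\omega))\ \ge\ \text{the sum of the numbers of all blocks of $\alpha$ and $\beta$}.
\]

If $\kappa$ takes the value $g$ on our element, this positive sum is at most $N(g)$, by (T3). Thus $g\ne e$. Moreover, only finitely many plain strings end at a given type, so only finitely many pairs $(\alpha,\beta)$ are possible for a given $g$. The closed set $\kappa^{-1}(g)$ is therefore covered by finitely many compact bisections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
We use the enveloping action construction, as in~\cite{Ab}. Let $X$ be the quotient of $\Gamma\times Y$ by the equivalence relation
\[
(g,\xi)\sim(g\kappa(\xi,\eta),\eta)\qquad\text{for }(\xi,\eta)\in\cG,
\]
and let $\Gamma$ act on the first coordinate. The quotient map is open, because $\cG$ is \'etale and $\kappa$ is locally constant. By Lemma~\ref{lm:proper}, the relation is trivial on each $\{g\}\times Y$, and its graph between two different such sets is compact. Hence $X$ is Hausdorff, and $Y=\{e\}\times Y$ is an open subset whose translates cover $X$.

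In particular, $X$ is locally compact, second countable and totally disconnected. Since $Y\cap gY$ is compact for $g\ne e$, the set $Y$ is also closed in $X$. It is not compact, as there are infinitely many types, so $X$ is not compact. Lemma~\ref{lm:move} shows that $X$ has no isolated points. Thus $X\cong\Can^*$.

The action is free because $\cG$ is principal, and the reduction of $\Gamma\ltimes X$ to $Y$ is $\cG$. Each $h_\alpha$ is a piecewise translation, so Lemma~\ref{lm:move} gives minimality.

Let $C\subseteq X$ be non-empty and compact-open. Partition it into $m$ compact-open pieces, each contained in a translate of some $Y_\tau$. Choose $2m$ disjoint non-empty open subsets of $C$, each contained in a translate of $Y$. By Lemma~\ref{lm:move}, each piece can be moved by piecewise translations into two of these sets, using different sets for different pieces. Hence the action is purely infinite.

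The function $1_Y$ is a full projection in the multiplier algebra of $C_0(X)\rtimes_\red\Gamma$, with corner $C^*_\red(\cG)\cong\cO(E)$. So the crossed product has the $K$-theory given by Lemma~\ref{lm:K}. It is also nuclear, which implies that the action is amenable~\cite{AD}. A free, minimal, amenable, purely infinite action on $\Can^*$ has a UCT Kirchberg algebra as its crossed product~\cite[Proposition~4.6]{KMR}. This algebra is non-unital, and hence stable by Zhang's dichotomy~\cite{Zh}.
\end{proof}

\section{The Kirchberg algebras realised by a group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the tree system of Lemma~\ref{lm:binary} in case (i), and that of Proposition~\ref{prop:diameter} in case (ii). Proposition~\ref{prop:matrix} gives a matrix with cokernel $K_0(\cA)$ and kernel $K_1(\cA)$. By Proposition~\ref{prop:action}, $\Gamma$ realises a stable UCT Kirchberg algebra with these $K$-groups. It is isomorphic to $\cA$ by the Kirchberg--Phillips theorem.
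\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The Cayley tree of $\F_2$ is a subtree of the rooted tree on four letters. Coding these letters by binary words of length two embeds it bi-Lipschitzly in $\{0,1\}^*$. So Corollary~\ref{cor:tree} gives (i)$\Rightarrow$(ii), together with the final assertion. The converse follows from~\cite[Theorem~1.1]{KMR}. Theorem~\ref{thm:main} gives (i)$\Rightarrow$(iv), and (iii) is a special case of (iv). Finally, (iii)$\Rightarrow$(i) follows from~\cite[Theorem~1.2]{KMR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Sufficiency is Theorem~\ref{thm:main}(ii). For necessity, consider any action of $\F_2$ on $\Can^*$. Since $K_1(C_0(\Can^*))=0$, the Pimsner--Voiculescu sequence~\cite{PV} embeds $K_1(C_0(\Can^*)\rtimes_\red\F_2)$ in the free abelian group $C_c(\Can^*,\Z)^2$.
\end{proof}

\begin{question}\label{q}
Let $\Gamma$ be a countable amenable non-supramenable group with no free subsemigroup on two generators. Does $\Gamma$ realise every stable UCT Kirchberg algebra whose $K_1$-group is $\Z^r$ with $0<r<\infty$?
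\end{question}

Such a group does realise some algebra with $K_1\cong\Z^r$: apply Proposition~\ref{prop:action} to the direct sum of $r$ copies of $D$ over a binary tree system. What is missing is control of $K_0$. The proof of Proposition~\ref{prop:matrix} gives a positive answer whenever $\Gamma$ has a tree system with $\ker D=\Z1$ and $\coker D$ free. We do not know whether every non-supramenable group has one.

\end{document}
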